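\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{defini}[theorem]{Definition}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\N{\mathbb{N}}

\begin{document}

\title{A SHORT PROOF OF THE FINITENESS THEOREM FOR DUAL GRAPHS OF
  SURFACE SINGULARITIES}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fix a finite graph and the arithmetic genera of its vertices, and let
the self-intersections vary. Popescu-Pampu and Seade proved that only
finitely many canonical cycles occur on the minimal resolutions of the
numerically Gorenstein surface singularities with these data. We give a
short proof of the arithmetic theorem behind this result. Among
infinitely many solutions of the adjunction system, two would be
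comparable coordinate by coordinate, and subtracting one from the other
contradicts negative definiteness. The argument needs no sign condition
on the coefficients, so it applies to arbitrary resolutions.
\footnote{Mathematics Subject Classification 2020: 14B05, 32S25, 32S45.
\newline Key words and phrases: numerically Gorenstein singularities,
canonical cycle, dual graphs, Dickson's lemma.}
\end{abstract}

\section{Introduction}

Let $(X,0)$ be a normal complex surface singularity, and let $\Gamma$ be
the dual graph of one of its resolutions. A vertex $i$ of $\Gamma$
stands for an exceptional curve $E_i$ and carries two weights: the
arithmetic genus $p_i$ of $E_i$ and the number $e_i:=-E_i^2$. These data
determine the \emph{canonical cycle} of the resolution, which has
rational coefficients. By Durfee \cite{D 78}, the coefficients are
integers exactly when $(X,0)$ is \emph{numerically Gorenstein}, that is,
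when its canonical bundle is topologically trivial near $0$, away from
$0$.

While studying which weighted graphs have this property, Popescu-Pampu
and Seade \cite{PS 09} obtained the following result for minimal
resolutions:

\medskip
\noindent\emph{Once $\Gamma$ and the genera $p_i$ are given, only
finitely many integral canonical cycles occur, however the weights $e_i$
are chosen.}
\medskip

They deduce it from their main theorem \cite[Theorem 4.1]{PS 09}, which
concerns a system of diophantine equations attached to $\Gamma$. Their
proof, the only one we know of in the literature, starts from an
unbounded sequence of solutions. They divide each solution by its
largest coordinate, pass to a limit, and restrict to a connected
component of the support of that limit. On this subgraph they show that
the weights $e_i$ converge, hence become constant. The limiting
equations then yield a non-zero real vector on which an intersection
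form vanishes.

The aim of this note is to give a simpler proof (see Theorem
\ref{mainth}). As in \cite{PS 09}, we start from a sequence of solutions
and end with a vector which violates negative definiteness. All the
steps in between are replaced by one remark:

\medskip
\noindent\emph{The required vector is the difference of two solutions,
chosen to be comparable in every coordinate.}
\medskip

\noindent No normalization, limit or auxiliary subgraph is needed, and
all the vertices are treated alike. The proof also allows the unknown
coefficients to have either sign. Therefore the geometric statement
follows for all resolutions, without the positivity lemmas
\cite[Lemmas 2.1 and 2.3]{PS 09} and without setting aside the Du Val
singularities.

The existence of two comparable terms in an infinite sequence of vectors
of non-negative integers is Dickson's lemma \cite{D 13}, whose two-line
proof we include. The idea of using it for matrices with a varying
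diagonal is not ours. Lorenzini \cite[Lemma 1.6]{L 89} proved that a
connected graph has finitely many \emph{arithmetical structures}, which
are the primitive positive solutions of the homogeneous version of our
system. Corrales and Valencia \cite{CV 18} recovered this result, and
they used Dickson's lemma and the monotonicity of determinants to show
that there are finitely many integral $M$-matrices with given
off-diagonal entries and given positive determinant. In our problem the
determinant is not bounded, and the identity (\ref{key}) below takes its
place. Let us also mention that comparing canonical cycles as the
weights increase is a familiar device for log canonical graphs (see
Alexeev \cite{A 93}). None of these results is used in our proof.

\medskip

In Sec. 2 we fix the notation and write down the adjunction system.
Sec. 3 contains two examples which explain the shape of the argument.
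The proof is given in Sec. 4 and depends only on Definition
\ref{defsol}. In Sec. 5 we describe how the self-intersections may vary,
and we end with two questions.

\section{Weighted graphs and the adjunction system} \label{dual}

We write $\N=\{0,1,2,\dots\}$ and $\N^*=\N\setminus\{0\}$. Throughout,
$\Gamma$ is a finite unoriented graph without loops, $V$ is its set of
vertices, and $e_{ij}\geq 0$ is the number of edges joining two distinct
vertices $i$ and $j$. Underlined letters denote functions on $V$.

\begin{defini} \label{defsol}
Let $\underline q\in\Z^V$. A pair
$(\underline n,\underline e)\in\Z^V\times(\N^*)^V$ is a
\textbf{definite solution} for $(\Gamma,\underline q)$ if
\begin{equation} \label{eqgen}
   e_i n_i = q_i+\sum_{j\neq i} e_{ij}n_j
   \qquad\mbox{for all } i\in V,
\end{equation}
and if the following quadratic form on $\R^V$ is negative definite:
\begin{equation} \label{formint}
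   Q_{(\Gamma,\underline e)}(\underline x):=
   \sum_{i\in V} x_i\Big(-e_ix_i+\sum_{j\neq i}e_{ij}x_j\Big).
\end{equation}
\end{defini}

Let us recall from \cite{PS 09} how such pairs arise. Suppose that
$\Gamma$ is the dual graph of a resolution $\tilde X\to X$, so that
$e_{ij}=E_i\cdot E_j$. Then $Q_{(\Gamma,\underline e)}$ is the
intersection form of the exceptional curves, which is negative definite
(see Mumford \cite{M 61}). Hence the conditions
$Z_K\cdot E_i=-K_{\tilde X}\cdot E_i$, for $i\in V$, define a unique
rational cycle $Z_K=\sum z_iE_i$. This is the \emph{anticanonical
cycle}, the opposite of the canonical one. The adjunction formula for
$E_i$ reads:
$$ 2p_i-2 \;=\; E_i^2-Z_K\cdot E_i \;=\;
   e_i(z_i-1)-\sum_{j\neq i}e_{ij}z_j. $$
It turns into (\ref{eqgen}) if we set:
\begin{equation} \label{change}
   n_i:=z_i-1,\qquad q_i:=2p_i-2+\sum_{j\neq i}e_{ij}.
\end{equation}
Thus $\underline q$ depends only on $(\Gamma,\underline p)$, and
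$(\underline n,\underline e)$ is a definite solution whenever $Z_K$ is
integral.

\section{Examples} \label{exampl}

In both examples $\Gamma$ consists of two vertices joined by one edge,
so that $Q_{(\Gamma,\underline e)}$ is negative definite if and only if
$e_1e_2>1$.

\medskip

i) Take $\underline p=(1,2)$, that is, $\underline q=(1,3)$. Two of the
definite solutions listed in \cite[Sec. 3]{PS 09} are:
$$ \underline n=(5,4),\ \ \underline e=(1,2)
   \qquad\mbox{and}\qquad
   \underline n=(3,2),\ \ \underline e=(1,3). $$
The two vectors $\underline n$ are comparable, and so are the two
vectors $\underline e$. Hence no contradiction can come from comparing
only one of them. But $\underline n$ decreases here while $\underline e$
increases. The point of our proof is that they cannot both increase.

\medskip

ii) Take $\underline p=(1,0)$, that is, $\underline q=(1,-1)$. For
$\underline e=(1,1)$ the form is only semi-definite, and
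$\underline n=(t+1,t)$ satisfies (\ref{eqgen}) for every $t\in\N$. So
strict definiteness is needed for finiteness. On the other hand,
$\underline n=(1,0)$ and $\underline e=(1,s)$ form a definite solution
for every $s\geq 2$. So neither $\underline e$ nor the determinant
$e_1e_2-1$ is bounded on the set of definite solutions.

\section{The main theorem} \label{main}

The following statement, restricted to $\underline n\in\N^V$, is
\cite[Theorem 4.1]{PS 09}.

\begin{theorem} \label{mainth}
For any finite graph $\Gamma$ and any $\underline q\in\Z^V$, only
finitely many $\underline n\in\Z^V$ occur in the definite solutions
$(\underline n,\underline e)$ for $(\Gamma,\underline q)$.
\end{theorem}

\noindent{\bf Proof.} Otherwise there is an infinite sequence of
definite solutions with pairwise distinct $\underline n$. Every infinite
sequence in $\N$ has an infinite non-decreasing subsequence: take a
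smallest term, then a smallest term among the later ones, and so on.
Apply this in turn to each of the finitely many quantities $|n_i|$ and
$e_i$. The first two remaining terms are definite solutions
$(\underline n,\underline e)$ and $(\underline n',\underline e')$ with:
$$ |n_i|\leq |n_i'| \quad\mbox{and}\quad e_i\leq e_i'
   \qquad\mbox{for all } i\in V. $$
Set $\underline d:=\underline n'-\underline n\neq 0$. Subtracting the
equations (\ref{eqgen}) for these two solutions eliminates $q_i$ and
gives:
$$ -e_id_i+\sum_{j\neq i}e_{ij}d_j=(e_i'-e_i)\,n_i'. $$
Multiply by $d_i$ and sum over $i$:
\begin{equation} \label{key}
   Q_{(\Gamma,\underline e)}(\underline d)=
   \sum_{i\in V}(e_i'-e_i)\big((n_i')^2-n_in_i'\big).
\end{equation}
In each term of the sum both factors are non-negative. Hence
$Q_{(\Gamma,\underline e)}(\underline d)\geq 0$, which is impossible for
a negative definite form. \hfill $\Box$
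\medskip

By (\ref{change}), we get the geometric statement at once:

\begin{corollary} \label{geom}
Fix $\Gamma$ and $\underline p\in\N^V$. Consider all the resolutions,
minimal or not, of numerically Gorenstein normal surface singularities
which have dual graph $\Gamma$ and arithmetic genera $\underline p$.
Then the vector $\underline z$ of coefficients of $Z_K$ takes only
finitely many values.
\end{corollary}

\section{The freedom left in the self-intersections} \label{nonfin}

Example ii) shows that $e_i$ may be unbounded at a vertex where $n_i=0$.
As observed in \cite[Corollary 4.2]{PS 09}, this is the only source of
non-finiteness. The extraction of subsequences used above gives the
following description of the whole set of definite solutions.

\begin{proposition} \label{families}
The set of definite solutions for $(\Gamma,\underline q)$ is a finite
union of families of the form
$$ \{(\underline n,\underline e') \ : \
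   e_i'=e_i \mbox{ if } n_i\neq 0,\ \
   e_i'\geq e_i \mbox{ if } n_i=0\}, $$
where $(\underline n,\underline e)$ is a definite solution and
$\underline e'$ ranges over $(\N^*)^V$.
\end{proposition}

\noindent{\bf Proof.} By Theorem \ref{mainth}, we may fix
$\underline n$. Let $S$ be the set of those $\underline e$ for which
$(\underline n,\underline e)$ is a definite solution, ordered coordinate
by coordinate. If $n_i\neq 0$, then (\ref{eqgen}) determines $e_i$. If
$n_i=0$, then increasing $e_i$ leaves (\ref{eqgen}) unchanged and keeps
the form (\ref{formint}) negative definite. Hence $S$ is the union of
the families attached to its minimal elements. These elements are finite
in number, since by the extraction above any infinite subset of $\N^V$
contains two distinct comparable vectors. \hfill $\Box$
\medskip

For minimal resolutions, the vertices at which $n_i$ can vanish are
described in \cite[Proposition 5.1]{PS 09}.

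Like the original proof, ours gives no numerical bound. We end with two
questions about counting:

\smallskip

$\bullet$ When $\Gamma$ is a chain, its arithmetical structures are
counted by a Catalan number (see \cite{CV 18}). Is there a similar
formula, in terms of the genera, for the number of integral
anticanonical cycles on a chain?

\smallskip

$\bullet$ If the number of vertices, the number of edges and the sum of
the genera are given, which pairs $(\Gamma,\underline p)$ carry the most
integral anticanonical cycles?

\end{document}
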